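\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DEC}{\mathsf{DEC}}
\newcommand{\Pfour}{\mathsf{P4}}
\newcommand{\Cfour}{\mathsf{C4}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\On}{\mathit{on}}
\newcommand{\Off}{\mathit{off}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Emptiness of valence automata via Petri net invariants]{Emptiness of Valence Automata over Graph Monoids via Petri Net Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Valence automata are finite automata whose storage is described by a monoid.
Zetzsche determined which graph monoids give a decidable emptiness problem,
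provided the graph avoids three patterns that correspond to Petri nets with a
pushdown stack. His proof rests on Reinhardt's theorem on Petri nets with nested
zero tests.

We give a short proof of the full characterization. Its only deep ingredient
concerns ordinary Petri nets: Leroux's theorem that non-reachability is witnessed
by Presburger invariants. The new step is elementary. If $X$ is the set of output
vectors of the runs between two markings of a Petri net, then the monoid generated
by $X$ is the set of outputs of the cycles at one marking of another Petri net.
Undecidability is obtained by simulating two-counter machines directly.
\end{abstract}

\maketitle

\section{Introduction}

Stacks, counters over $\N$ and counters over $\Z$ each leave the emptiness problem
of automata decidable, but some of their combinations do not. Valence automata over
graph monoids describe such combinations uniformly. Each vertex of a graph $\Gamma$
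contributes a counter, and the edges say which counters operate independently.

Zetzsche~\cite{Zetzsche} classified the graphs that are \emph{PPN-free}, which means
that they avoid three patterns corresponding to pushdown Petri nets. For such a
graph, emptiness is decidable exactly if there is no induced path or cycle on four
vertices. This extends a theorem of Lohrey and Steinberg on graph
groups~\cite{LohreySteinberg}. It also contains the decidability of Petri net
reachability, which is the case of cliques, so every proof has to use or reprove
that result.

The proof in~\cite{Zetzsche} uses considerably more. It describes free products by
algebraic extensions of language classes and applies van Leeuwen's generalization
of Parikh's theorem~\cite{vanLeeuwen}. This gives a reduction to priority
multicounter machines, that is, Petri nets with nested zero tests. Most of the
difficulty then lies in Reinhardt's theorem~\cite{Reinhardt} that these machines
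have a decidable reachability problem. That theorem has since been
reproved~\cite{Guttenberg,GCL} and extended to pushdown Petri nets~\cite{GKM}. Each
of these works develops the reachability theory of Petri nets anew for a stronger
model.

\paragraph{Contribution}
We prove the whole characterization without any result on extensions of Petri nets.
Apart from textbook facts, we use only Leroux's invariant theorem for ordinary Petri
nets (Theorem~\ref{thm:leroux}), as a black box. This is the statement from which
the short proofs of Petri net reachability~\cite{Leroux11,Leroux12} obtain their
algorithm. Algebraic extensions, full trios and priority counters are not needed.

The obstacle to overcome is the following. A run over a free product can contain
unboundedly many separate runs of a Petri net. We therefore have to handle the
monoid $X^\oplus$ generated by the set $X$ of output vectors of a net. Simply
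restarting the net is unsound, because one run could leave tokens to the next; this
is what the zero tests in~\cite{Zetzsche} prevent. We show that the zero tests can
be dispensed with: $X^\oplus$ is the set of outputs of the cycles at a single
marking of an ordinary net (Lemma~\ref{lem:cycles}). We do not compute this net.
Its existence implies that every Presburger upper bound on $X^\oplus$ has a finite
certificate, and the algorithm searches for the certificate.

\paragraph{Earlier ideas}
The order on runs in Lemma~\ref{lem:cycles} is due to Jan\v{c}ar~\cite{Jancar}. That
runs above a common run can be merged is central to Leroux's
work~\cite{Leroux12}, and it was carried over to valence automata in~\cite{ASSZ}.
Closest in spirit to our key step are two papers of Bizi\`ere, Leroux and Sutre. They
use merging to show that reachability sets of branching vector addition systems are
sections of ordinary ones~\cite{BLSbridge}, and they construct additively closed
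invariants for systems whose entire reachability set is additively
closed~\cite{BLSforward}. We have not found Lemma~\ref{lem:cycles} or its use
below in the literature.

Our treatment of free products combines the usual grammar for their neutral words,
as in~\cite{Zetzsche}, with Esparza's criterion for a multiset of productions to
form a derivation~\cite{Esparza,VSS}. Haase and Zetzsche~\cite{HaaseZetzsche}
translated the case of graph groups into Presburger arithmetic with stars, and our
expressions are the analogue with Petri nets as atoms. The graph-theoretic steps
are those of Wolk~\cite{Wolk} and of~\cite{LohreySteinberg,Zetzsche}. We include
proofs of all these steps.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} states the
results. Section~\ref{sec:undec} proves undecidability, and Section~\ref{sec:dec}
proves the remaining implications.

\section{Preliminaries}\label{sec:prelim}

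\paragraph{Valence automata}
A \emph{valence automaton} over a monoid $M$ has a finite set $Q$ of states, an
initial state, a set of final states, and a finite set $E$ of edges. Each edge
carries an input word and a \emph{label} in $M$. Parallel edges are allowed and are
kept distinct. A path is \emph{neutral} if the product of its labels is $1$. The
automaton accepts the input words of the neutral paths from the initial state to a
final state. The \emph{emptiness problem} asks whether there is no such path.
Labels are given as words over a fixed finite generating set.

\paragraph{Graphs}
Graphs are finite and undirected and may have loops. We write $\Gamma^-$ for
$\Gamma$ without its loops, and $\Pfour$ and $\Cfour$ for the path and the cycle on
four vertices. We call $\Gamma$ a \emph{transitive forest} if there is a rooted
forest on its vertices such that two distinct vertices are adjacent in $\Gamma$
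exactly if one is an ancestor of the other. A \emph{PPN-graph} is a path on three
vertices whose middle vertex has no loop; the two ends may have loops. A graph is
\emph{PPN-free} if none of its induced subgraphs is a PPN-graph. Equivalently, any
two distinct neighbors of an unlooped vertex are adjacent.

\paragraph{Graph monoids}
The monoid $\M\Gamma$ has generators $a_v,\bar a_v$ for each vertex $v$. Its
defining relations are $a_v\bar a_v=1$ for all $v$, and $gh=hg$ for
$g\in\{a_v,\bar a_v\}$ and $h\in\{a_w,\bar a_w\}$ whenever there is an edge between
$v$ and $w$. This includes the case $v=w$ of a loop. One looped vertex gives $\Z$.
One unlooped vertex gives the bicyclic monoid $\B$. A word over $a,\bar a$ equals
$1$ in $\B$ exactly if, read as increments and decrements, it takes a counter over
$\N$ from $0$ to $0$.

A disjoint union of graphs gives the free product $M_0*M_1$ of their monoids. Adding
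all edges between the two graphs gives the direct product $M_0\times M_1$. By the
normal form for free products, a non-empty product of elements taken alternately
from $M_0\setminus\{1\}$ and $M_1\setminus\{1\}$ is never $1$.

\paragraph{Presburger sets}
For $X\subseteq\N^d$, let $X^\oplus$ be the set of finite sums of elements of $X$,
including $0$. A set or relation is \emph{Presburger} if it is first-order definable
in $(\N,+)$. Such sets are given by formulas, and the theory is decidable. They are
exactly the finite unions of sets $b+F^\oplus$ with $F$ finite~\cite{GS}. For
$R\subseteq\N^d\times\N^e$, we put $R(X)=\{y\mid \exists x\in X\colon (x,y)\in R\}$.
Intersections with Presburger sets and images under affine maps are special cases of
images under Presburger relations.

\paragraph{Petri nets}
A \emph{net} $N$ with $n$ places is a finite set of \emph{transitions}
$t=(\mathit{pre},w,\mathit{post})\in\N^n\times\N^d\times\N^n$. For every
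$\nu\in\N^n$, firing $t$ leads from the \emph{marking} $\mathit{pre}+\nu$ to
$\mathit{post}+\nu$ and \emph{outputs} $w$. A \emph{run} is a sequence of firings,
and its output is the sum of their outputs. A run from a marking to itself is a
\emph{cycle}. Runs are monotone: a run from $\mu$ to $\mu'$ can also be fired from
$\mu+\nu$, and then leads to $\mu'+\nu$.

We write $\Out(N,\mu,\mu')$ for the set of outputs of the runs from $\mu$ to $\mu'$,
and call sets of this form \emph{net sets}. They are the Parikh images of Petri net
languages. A net can be given a finite control by adding one place for each control
state.

\section{Results}\label{sec:results}

Let $\DEC$ be the class of monoids that can be obtained, up to isomorphism, from the
monoids $\B^n$ with $n\ge0$ by the operations $(M_0,M_1)\mapsto M_0*M_1$ and
$M\mapsto M\times\Z$. Our goal is the main theorem of~\cite{Zetzsche}.

\begin{thm}[Zetzsche]\label{thm:main}
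For every PPN-free graph $\Gamma$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Valence automata over $\M\Gamma$ have a decidable emptiness problem.
\item Neither $\Cfour$ nor $\Pfour$ is an induced subgraph of $\Gamma^-$.
\item $\Gamma$ is a transitive forest.
\item $\M\Gamma\in\DEC$.
\end{enumerate}
\end{thm}

The implication (1)$\Rightarrow$(2) holds for all graphs, in the following stronger
form. It is also from~\cite{Zetzsche}, and we prove it in Section~\ref{sec:undec}.

\begin{thm}\label{thm:undec}
If $\Cfour$ or $\Pfour$ is an induced subgraph of $\Gamma^-$, then every recursively
enumerable language is, effectively, accepted by a valence automaton over
$\M\Gamma$. Hence emptiness is undecidable.
\end{thm}

The substantial implication is (4)$\Rightarrow$(1). In place of Reinhardt's theorem,
we use the following fact about ordinary nets, which we prove in
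Section~\ref{sec:dec}.

\begin{thm}\label{thm:monoid}
Let $X\subseteq\N^d$ be a net set. Then $X^\oplus$ is a net set. Moreover, for every
Presburger set $S\supseteq X^\oplus$, there is a Presburger submonoid $T$ of $\N^d$
with $X\subseteq T\subseteq S$.
\end{thm}

Thus, if we can decide inclusion of $X$ in Presburger sets, we can do the same for
$X^\oplus$: we search in parallel for $T$ and for a counterexample.

\section{Undecidability}\label{sec:undec}

As in~\cite{AH,LohreySteinberg,Zetzsche}, two of the four vertices serve as counters
and the other two as separators. We apply this directly to two-counter automata.
These have a one-way input and instructions that increment, decrement or zero-test
a counter. They accept by final state, and they effectively accept all recursively
enumerable languages~\cite[Chapter~7]{HU}.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Following Minsky~\cite{Minsky}, encode the counter values $(i,j)$ of a two-counter
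automaton as $n=2^i3^j$, so that initially $n=1$. Each instruction then becomes one
or two \emph{rules}
\[ ak+r\;\mapsto\; bk+s \qquad (k\in\N) \]
with constants $a,r,b,s\in\N$. For the counter that belongs to the prime
$p\in\{2,3\}$, an increment is $k\mapsto pk$, a decrement is $pk\mapsto k$, and a
zero test consists of the rules $pk+r\mapsto pk+r$ with $0<r<p$.

By assumption, $\Gamma$ has a path $v,x,y,u$ on four distinct vertices in which
$x,u$ are non-adjacent and $y,v$ are non-adjacent. We write $x,\bar x$ for
$a_x,\bar a_x$, and likewise for the other three. The valence automaton first
multiplies by $x$ and then follows the control of the two-counter automaton, reading
the same input. To execute a rule, it multiplies by any word in
\[ (\bar x^a y)^*\,\bar x^r\,u\;(\bar y x^b)^*\,x^s\,v . \]
From a final state, it may multiply by any word in $\bar x^*(\bar v\bar u)^*$ and
accept.

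Consider an accepting computation of the two-counter automaton. For each of its
steps, iterate both loops $k$ times. The three edges of the path give
\[ x^{ak+r}(\bar x^ay)^k\bar x^r u=uy^k, \qquad
   y^k(\bar yx^b)^kx^sv=vx^{bk+s}. \]
So after $t$ steps that lead to the value $n$, the product is $(uv)^tx^n$.
Multiplying by $\bar x^n(\bar v\bar u)^t$ completes an accepting neutral path.

Conversely, take an accepting neutral path. Suppose it executes the rules
$(a_j,r_j,b_j,s_j)$ for $j=1,\dots,t$, iterates their two loops $k_j$ and $\ell_j$
times, and ends with $\bar x^n(\bar v\bar u)^{t'}$. Put $n_0=1$ and
$n_j=b_j\ell_j+s_j$. As $y$ and $v$ are non-adjacent, there is a morphism from
$\M\Gamma$ to the free group on $y,v$ that sends $\bar y,\bar v$ to the inverses of
$y,v$ and erases all other vertices. The same holds for $x,u$. These two morphisms
yield
\begin{align*}
 y^{k_1-\ell_1}\,v\cdots y^{k_t-\ell_t}\,v&=v^{t'},\\
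 x^{n_0-a_1k_1-r_1}\,u\cdots x^{n_{t-1}-a_tk_t-r_t}\,u\,x^{n_t-n}&=u^{t'}.
\end{align*}
Once zeroth powers are omitted, both sides of each equation are reduced words. Hence
all exponents of $x$ and $y$ vanish. This says that $n_{j-1}=a_jk_j+r_j$ and
$n_j=b_jk_j+s_j$ for all $j$. So $n_0,\dots,n_t$ is an accepting computation on the
same input.
\end{proof}

\section{Decidability}\label{sec:dec}

We begin with the implications (2)$\Rightarrow$(3)$\Rightarrow$(4) of
Theorem~\ref{thm:main}, for which we recall the known arguments.

\begin{lem}[Wolk~\cite{Wolk}]\label{lem:wolk}
If $\Gamma^-$ has no induced $\Cfour$ or $\Pfour$, then $\Gamma$ is a transitive
forest.
\end{lem}
\begin{proof}
We use induction on the number of vertices, and may assume that $\Gamma$ is
non-empty, connected and loop-free. Let $v$ have maximal degree. Suppose some $w$
has distance two from $v$, and let $u$ be a common neighbor. Since $u$ has the
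neighbor $w$, which $v$ lacks, $v$ has a neighbor $z\neq u$ that is not adjacent to
$u$. Then $z,v,u,w$ induce $\Pfour$ or $\Cfour$, a contradiction. So $v$ is adjacent
to all other vertices, and we place it as a root above a forest for
$\Gamma\setminus v$.
\end{proof}

\begin{lem}[\cite{Zetzsche}]\label{lem:forest}
Every PPN-free transitive forest $\Gamma$ satisfies $\M\Gamma\in\DEC$.
\end{lem}
\begin{proof}
We use the same induction. The empty graph gives $\B^0$, and a disconnected graph
gives a free product. Otherwise, the root $v$ is adjacent to all other vertices. If
$v$ is looped, then $\M\Gamma\cong\M(\Gamma\setminus v)\times\Z$. If not, then all
distinct vertices are adjacent by PPN-freeness, so $\M\Gamma$ has the form
$\B^m\times\Z^n$.
\end{proof}

It remains to prove (4)$\Rightarrow$(1). We first establish
Theorem~\ref{thm:monoid}, then use it to decide emptiness of certain expressions,
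and finally translate automata into these expressions.

\paragraph{Invariants}
Here is the one deep result that we import.

\begin{thm}[Leroux~\cite{Leroux10,Leroux11,Leroux12}]\label{thm:leroux}
Let $\mu$ be a marking of a net, and let $U$ be a Presburger set that contains every
marking reachable from $\mu$. Then there is a Presburger set $J$ with
$\mu\in J\subseteq U$ that is closed under firing transitions.
\end{thm}

Leroux works with vector addition systems; see also the statement
in~\cite[Section~3]{BLSforward}. The version for nets follows in the usual way. Split
each transition into a consuming half and a producing half, and let control places
force the second half to follow the first. Then restrict the invariant to the
markings in which no transition is half fired.

Given a net $N$, let $N^+$ have $d$ further places on which the outputs accumulate.
A \emph{certificate} for an inclusion $\Out(N,\mu,\mu')\subseteq S$, with $S$
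Presburger, is a Presburger set $J$ of markings of $N^+$ such that
\[ (\mu,0)\in J,\qquad J\text{ is closed under firing},\qquad
   (\mu',w)\in J\text{ implies }w\in S. \]
It is decidable whether a given $J$ is a certificate. The inclusion holds if and
only if it has a certificate: for the non-trivial direction, apply
Theorem~\ref{thm:leroux} to $N^+$ and
$U=\{(\kappa,w)\mid \kappa\ne\mu'\text{ or }w\in S\}$.

\paragraph{Sums of runs}
The next lemma is the key step.

\begin{lem}\label{lem:cycles}
For every net set $X$, there are a net $N'$ and a marking $\kappa$ with
$X^\oplus=\Out(N',\kappa,\kappa)$.
\end{lem}
\begin{proof}
Let $X=\Out(N,\mu,\mu')$. Regard a run as a word whose letters are the pairs
(current marking, transition fired). One letter is below another if the transitions
agree and the markings are ordered componentwise. By the lemmas of Dickson and
Higman~\cite{Higman}, the induced subword embedding is a well-quasi-order. So there
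is a finite set $B$ of runs from $\mu$ to $\mu'$ such that every run from $\mu$ to
$\mu'$ has some member of $B$ embedded in it.

Fix a member
\[ \rho\colon\quad \mu=\mu_0\xrightarrow{t_1}\mu_1\xrightarrow{t_2}\cdots
   \xrightarrow{t_k}\mu_k=\mu' \]
of $B$, and let $b\in X$ be its output. A run from $\mu$ to $\mu'$ in which $\rho$
embeds has the form $\sigma_0t_1\sigma_1\cdots t_k\sigma_k$, where
\begin{equation}\label{eq:above}
 \mu_j+\nu_j\xrightarrow{\ \sigma_j\ }\mu_j+\nu_{j+1}\quad(0\le j\le k),
 \qquad \nu_j\ge0,\qquad \nu_0=\nu_{k+1}=0 .
\end{equation}
Conversely, by monotonicity, any $\sigma_j$ and $\nu_j$ that
satisfy~\eqref{eq:above} make $\sigma_0t_1\sigma_1\cdots t_k\sigma_k$ a run from
$\mu$ to $\mu'$.

The net $N_\rho$ consists of disjoint copies $0,\dots,k$ of $N$ and two further
places $\Off$ and $\On$. Besides the transitions of the copies, it has \emph{moves}.
A move takes one token from a place of a copy $j<k$ to the same place of copy $j+1$
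and outputs $0$. All transitions so far require a token on $\On$ and put it back.
Finally, one transition \emph{switches on}, taking a token from $\Off$ to $\On$ with
output $b$, and one \emph{switches off}, doing the reverse with output $0$. The
marking $\kappa_\rho$ has $\mu_j$ in copy $j$, one token on $\Off$, and none on
$\On$. Let $C_\rho=\Out(N_\rho,\kappa_\rho,\kappa_\rho)$.

\emph{The set $C_\rho$ contains the output of each run from $\mu$ to $\mu'$ in which
$\rho$ embeds.} Decompose the run as in~\eqref{eq:above}. Switch on. For
$j=0,\dots,k$, fire $\sigma_j$ in copy $j$ and, if $j<k$, move $\nu_{j+1}$ to the
next copy. Switch off. This is a cycle at $\kappa_\rho$ with the required output.

\emph{We have $C_\rho\subseteq X^\oplus$.} A non-empty cycle at $\kappa_\rho$
switches on $h\ge1$ times. Let $\sigma_j$ be the sequence of transitions of $N$ that
it fires in copy $j$. Let $\nu_j$ count all tokens that it moves from copy $j-1$ to
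copy $j$, and put $\nu_0=\nu_{k+1}=0$. If copy $j$ receives all of $\nu_j$ at the
start and gives nothing away, its markings only grow, so $\sigma_j$ can still be
fired. It then ends in $\mu_j+\nu_{j+1}$. Hence~\eqref{eq:above} holds, and
$\sigma_0t_1\sigma_1\cdots t_k\sigma_k$ is a run with some output $w\in X$. The
output of the cycle is $w+(h-1)b\in X^\oplus$.

Now let $N'$ be the disjoint union of the nets $N_\rho$ for $\rho\in B$, and let
$\kappa$ combine the markings $\kappa_\rho$. Then
$\Out(N',\kappa,\kappa)=\sum_{\rho\in B}C_\rho$. This set is a monoid, because
cycles can be concatenated. It contains $X$ and is contained in $X^\oplus$, so it
equals $X^\oplus$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monoid}]
Write $X^\oplus=\Out(N',\kappa,\kappa)$ by Lemma~\ref{lem:cycles}. This proves the
first claim. Let $J$ be a certificate for $\Out(N',\kappa,\kappa)\subseteq S$, and
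put
\[ I=\{w\mid(\kappa,w)\in J\},\qquad T=\{w\in\N^d\mid I+w\subseteq I\}. \]
Then $T$ is a Presburger submonoid. Since $0\in I$, we have
$T\subseteq I\subseteq S$. Every $w\in X$ is the output of a cycle at $\kappa$, and
$J$ is closed under firing this cycle. Therefore $X\subseteq T$.
\end{proof}

\paragraph{Expressions}
An \emph{expression} is built from net sets, each given by a net and two markings,
using the operations
\[ X\cup Y,\qquad R(X)\ \text{ for a Presburger relation }R,\qquad X^\oplus . \]

\begin{prop}\label{prop:expr}
Every expression denotes a net set. Given an expression for $X$ and a Presburger set
$S$, one can decide whether $X\subseteq S$.
\end{prop}
\begin{proof}
The first claim follows by induction. For $X^\oplus$, use Theorem~\ref{thm:monoid}.
For a union, a finite control chooses one of the two nets, loads its initial
marking, runs it, and removes its final marking. For $R(X)$, first run the net for
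$X$, collecting its outputs on new places. Then let a finite control choose a
component $b+F^\oplus$ of $R$ and apply $b$ once and members of $F$ any number of
times. Applying a pair $(f,f')$ means removing $f$ from the new places and
outputting $f'$. The final marking requires the new places to be empty.

We decide inclusion by recursion on the expression. Its elements can be enumerated,
so a failure of $X\subseteq S$ is eventually detected. It therefore suffices to run
in parallel a procedure that confirms the inclusion when it holds.
\begin{itemize}
\item For a net set given by a net, search for a certificate.
\item For $X\cup Y$, test $X\subseteq S$ and $Y\subseteq S$.
\item For $R(X)$, test whether $X$ is included in the Presburger set
$\{x\mid R(\{x\})\subseteq S\}$.
\item For $X^\oplus$, enumerate the Presburger submonoids $T\subseteq S$ and test
$X\subseteq T$ for each. A positive answer proves $X^\oplus\subseteq S$. Conversely,
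$X$ is a net set by the first claim, so if $X^\oplus\subseteq S$, then
Theorem~\ref{thm:monoid} guarantees a positive answer.\qedhere
\end{itemize}
\end{proof}

\paragraph{From automata to expressions}
Fix $M\in\DEC$ together with a construction of it from copies of $\B$ and $\Z$. The
generators of these copies generate $M$. After subdividing edges, we may assume that
each label is such a generator or $1$. For an automaton $\cA$ with edge set $E$, let
$V_\cA(p,q)\subseteq\N^E$ consist of the vectors of edge counts of the neutral paths
from $p$ to $q$.

\begin{prop}\label{prop:translate}
Given $\cA$, $p$ and $q$, one can compute an expression for $V_\cA(p,q)$.
\end{prop}
\begin{proof}
We use induction on the construction of $M$. If $M=\B^n$, then $\cA$ is a net with a
finite control and $n$ further places. Letting each edge output its own unit vector
presents $V_\cA(p,q)$ as a net set.

If $M=M'\times\Z$, forget the $\Z$-components of the labels to obtain an automaton
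$\cA'$ over $M'$. Then $V_\cA(p,q)$ is the intersection of $V_{\cA'}(p,q)$ with the
Presburger condition that these components sum to zero.

Now let $M=M_0*M_1$. Partition $E$ into $E_0$ and $E_1$, with the labels of $E_i$ in
$M_i$. For each pair $\tau=(r,s)\in H=Q\times Q$, introduce a new edge from $r$ to
$s$ with label $1$, called a \emph{hole} of type $\tau$. Let $\cA_i$ be the automaton
over $M_i$ with the edges $E_i\cup H$. A \emph{piece} of type $(r,s)$ is a neutral
path from $r$ to $s$ in $\cA_0$ or in $\cA_1$. A \emph{derivation} starts with the
hole $\tau_0=(p,q)$ and repeatedly replaces a hole by a piece of the same type.

\smallskip\noindent\emph{Step 1: The derivable paths are exactly the neutral paths
from $p$ to $q$ over $E\cup H$.}
Replacements preserve endpoints and neutrality. For the converse, we use induction
on the number of edges from $E$ in the path. If there are none, the path is a piece.
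Otherwise, cut it into as few factors as possible, each of which lies in one $\cA_i$
and contains an edge from $E$. The factors alternate between $\cA_0$ and $\cA_1$. By
the normal form for free products, one of them is neutral, so it is a piece. Replace
it by a hole and apply the induction hypothesis.

\smallskip
Next, we assign to each piece a vector
$(\alpha,\beta,\gamma)\in\N^H\times\N^{H\times H}\times\N^E$. Here $\alpha$ is the
unit vector of its type $\theta$, the entry $\beta(\theta,\tau)$ counts its holes of
type $\tau$, all other entries of $\beta$ are zero, and $\gamma$ counts its edges
from $E$. The set $Y$ of these vectors is a finite union of affine images of the
sets $V_{\cA_i}(r,s)$. By induction, we can compute an expression for $Y$. The
following is Esparza's criterion~\cite{Esparza}.

\smallskip\noindent\emph{Step 2: Let a finite family of pieces have total vector
$(\alpha,\beta,\gamma)$. Some derivation of a path without holes uses exactly this
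family if and only if}
\begin{enumerate}[label=(\roman*)]
\item $\alpha(\tau)=\sum_{\theta}\beta(\theta,\tau)$ for $\tau\ne\tau_0$, and
$\alpha(\tau_0)=1+\sum_{\theta}\beta(\theta,\tau_0)$;
\item every $\tau$ with $\alpha(\tau)>0$ is reachable from $\tau_0$ in the directed
graph on $H$ that has an arc $\theta\to\tau$ whenever $\beta(\theta,\tau)>0$.
\end{enumerate}
The conditions are necessary, because each hole is replaced exactly once and each
hole but the initial one comes from an earlier piece.

Suppose they hold. By~(i), there is a type-preserving bijection from the pieces to
the occurrences of holes, including the initial hole. The \emph{parent} of a piece
is the piece, if any, that contains its assigned hole. If the parent map has no
cycle, then the pieces form a tree, which gives the derivation.

Let the \emph{level} of a piece be the distance of its type from $\tau_0$ in the
graph of~(ii). Let the \emph{weight} of a cycle of the parent map be one plus the
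least level on it. Choose a bijection for which the total weight of all cycles is
minimal. Suppose there is a cycle $C$, and let $x$ be a piece of least level on $C$.
Some hole of the type of $x$ is either the initial hole or lies in a piece $y$ of
smaller level. The piece $x'$ assigned to this hole is not on $C$, since it has no
parent on $C$. Exchange the holes of $x$ and $x'$. This destroys $C$. A new cycle
must pass through $x$ or $x'$. The chain of parents from $x'$ now follows $C$ up to
$x$, so a new cycle contains $x$, and hence $y$. There is thus at most one new
cycle, and it is lighter than $C$. This contradicts minimality.

\smallskip
By the two steps,
\[ V_\cA(p,q)=\{\gamma\mid (\alpha,\beta,\gamma)\in Y^\oplus
   \text{ for some $\alpha,\beta$ that satisfy (i) and (ii)}\}. \]
Condition~(i) is linear, and~(ii) depends only on which entries are zero. So this
set is the image of $Y^\oplus$ under a computable Presburger relation.
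\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:undec} gives (1)$\Rightarrow$(2), and Lemmas~\ref{lem:wolk}
and~\ref{lem:forest} give (2)$\Rightarrow$(3)$\Rightarrow$(4). For
(4)$\Rightarrow$(1), fix a construction of $\M\Gamma$ as a member of $\DEC$, and
rewrite the labels over its generators. An automaton $\cA$ with initial state $q_0$
accepts no word exactly if $V_\cA(q_0,f)\subseteq\emptyset$ for each final state
$f$. This is decidable by Propositions~\ref{prop:translate} and~\ref{prop:expr}.
\end{proof}

\section{Conclusion}

The characterization for PPN-free graphs follows from the invariant theorem for
ordinary Petri nets by elementary arguments. The procedure is uniform in $\Gamma$,
since the decomposition in Lemma~\ref{lem:forest} is computable. The proof also
shows that the Parikh image of a language accepted over a monoid in $\DEC$ is the
Parikh image of a Petri net language.

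We obtain no complexity bound, and we do not know whether the net of
Lemma~\ref{lem:cycles} can be computed. The method does not extend directly to
graphs that contain a PPN-graph. A factor $\Z$ imposes a condition on edge counts
only, whereas a factor $\B$ applied after a free product also constrains the order
of the edges.

\end{document}
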